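\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Lip}{Lip}
\newcommand\R{\mathbf R}
\newcommand\Z{\mathbf Z}
\newcommand\X{\mathcal X}
\newcommand\A{\mathcal A}
\newcommand\W{\mathcal W}
\newcommand\D{\mathcal D}
\newcommand\C{\mathcal C}
\newcommand\LL{\mathcal L}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\from{\colon}

\title{A Short Route to the Axis Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Handel and Mosher gave three definitions of the axis bundle of a nongeometric, fully irreducible $\phi\in\Out(F_r)$. They proved that the definitions agree and that the bundle is proper homotopy equivalent to a line. We give a short proof of both theorems, based on a partial order on weak train tracks. It uses no Nielsen paths, principal automorphisms or ideal Whitehead graphs. It also shows that the axis bundle meets each closed cell of outer space in a compact convex polytope.
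\end{abstract}

\section{Introduction}

A pseudo-Anosov mapping class translates along a unique geodesic in Teichm\"uller space. A fully irreducible outer automorphism $\phi$ of the free group $F_r$ also has a repeller $T_-$ and an attractor $T_+$, lying in the boundary of outer space $\X_r$, but in general many lines have an equal claim to join them. Handel and Mosher \cite{HM} collected these lines into the \emph{axis bundle} of $\phi$. The purpose of this paper is to reprove their two main theorems about it.

Throughout, $\phi$ is fully irreducible (no proper nontrivial free factor has a periodic conjugacy class) and nongeometric (not induced by a homeomorphism of a compact surface). Its expansion factor is $\lambda>1$. Its expanding lamination, written $\Lambda_-$ in \cite{HM}, is $\Lambda$.

\subsection{Characterizations of the axis bundle}

Unless we say otherwise, the vertices of a marked graph are its points of valence at least~3, so that it has at most $3r-3$ edges.

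\paragraph{Fold lines.} Let $(G_t)_{t\in\R}$ be a continuous family of marked metric graphs whose projection $\gamma\from\R\to\X_r$ is injective and proper. We call $\gamma$ a \emph{fold line} if there are marking preserving homotopy equivalences $h_{ts}\from G_s\to G_t$ for $s\le t$, locally isometric on each edge, with $h_{ss}$ the identity and $h_{ut}h_{ts}=h_{us}$. It is a fold line \emph{for $\phi$} if $\gamma(t)\to T_\pm$ as $t\to\pm\infty$.

\paragraph{Weak train tracks.} An equivariant map from a free simplicial $F_r$-tree $T$ to an $\R$-tree is a \emph{$\Lambda$ isometry} if it embeds each leaf of $\Lambda$ isometrically. A point of $\X_r$ is a \emph{weak train track} if some tree representing it has a $\Lambda$ isometry to $T_+$. We write $\A\subset\X_r$ for the set of weak train tracks.

\paragraph{Train tracks.} An \emph{affine train track representative} of $\phi^i$ is a self map $g$ of a marked graph $G$ which induces $\phi^i$, preserves the vertex set, and whose iterates $g^n$ are local homotheties of ratio $\lambda^{in}$ on each edge. Here vertices of valence~2 are allowed. If $G$ supports such a map for some $i\ge1$, its class in $\X_r$ is a \emph{train track}.

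\subsection{The main theorems}

\begin{theorem}[{\cite[Theorem 1.1]{HM}}]\label{ThmEquiv}
For $G\in\X_r$ the following are equivalent:
\begin{description}
\item[(1)] $G$ lies on a fold line for $\phi$.
\item[(2)] $G$ is a weak train track.
\item[(3)] $G$ is a limit of train tracks.
\end{description}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{HM}}]\label{ThmProper}
For every fold line $\gamma$ for $\phi$, the inclusion $\gamma(\R)\hookrightarrow\A$ is a proper homotopy equivalence. The ends of $\A$ determined by the negative and positive ends of $\gamma$ converge in $\overline\X_r$ to $T_-$ and $T_+$ respectively.
\end{theorem}

\paragraph{Relations to earlier work.} As in \cite{HM}, the central step is a factorization statement: a suitable weak train track folds onto all sufficiently short ones (Proposition~\ref{PropFactor}). Statements of this kind are due to Los and Lustig \cite{LosLustig} and to Handel and Mosher \cite[\S5.2]{HM}. Bestvina, Guirardel and Horbez \cite{BGH} prove one for arational trees, along with a finiteness theorem akin to Proposition~\ref{PropProper}; see also \cite{FMS} for cocompactness of the minimally displaced set. Pfaff and Tsang \cite{PT}, building on \cite{HM}, decompose $\A$ into branched cubes.

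Several devices come from \cite{HM}: closing up a leaf to get a circuit, splitting at cut vertices of Whitehead graphs, passing to direct limits, and exploiting one long edge. The deformation in Lemma~\ref{LemSkora} is Skora's \cite{Skora}, in the formulation of Guirardel and Levitt \cite{GL}. Lemma~\ref{LemUniform} and its proof are due to Kapovich and Lustig \cite{KL}. Lemma~\ref{LemDual} is a form of the duality between $\Lambda$ and $T_-$ found by Bestvina, Feighn and Handel \cite{BFH}, and we prove it by counting illegal turns in the manner of \cite{BFH,Brinkmann}.

The savings have four sources.
\begin{itemize}
\item Factorization follows from an observation about cycles of leaves, Lemma~\ref{LemCycle}. This replaces the singularity theory of \cite[\S\S3--4]{HM}.
\item The same observation gives properness of length, with no induction along fold sequences.
\item Over each cell of outer space the $\Lambda$ isometries form a convex polyhedron. This shows that $\A$ is closed, and it removes the need to classify $\Lambda$ isometries or to discuss orientability of $\Lambda$.
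\item A fold line is obtained as a maximal chain in a poset, and the converse is a length estimate for one circuit.
\end{itemize}
Everything we quote is listed in Section~\ref{SecBackground} and predates \cite{HM}. One item, hyperbolicity of $\phi$, is not used in \cite{HM}. It replaces the duality and discreteness results quoted there from \cite{BFH}. We do not quote Skora's continuity theorem, since the case we need has a short proof.

\subsection{Contents and proofs}

Section~\ref{SecPrelim} contains background and length estimates. Section~\ref{SecWTT} orders the weak train tracks and proves factorization and density. Section~\ref{SecTop} studies the topology of $\A$ and of the length map $\Len\from\A\to(0,\infty)$. Section~\ref{SecFold} treats fold lines.

\begin{proof}[Proof of Theorem~\ref{ThmEquiv}]
The set $\A$ contains the train tracks (Corollary~\ref{CorTT}), they are dense in it (Proposition~\ref{PropDense}), and it is closed (Proposition~\ref{PropCells}). So (2) and (3) are equivalent. Proposition~\ref{PropChain} says that (2) implies (1), and Proposition~\ref{PropFoldLine} gives the converse.
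\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmProper}]
The map $\Len\from\A\to(0,\infty)$ is a proper homotopy equivalence (Theorem~\ref{ThmLen}), and $\Len\circ\gamma$ is a decreasing homeomorphism (Proposition~\ref{PropFoldLine}). This gives the first assertion. The second is then Corollary~\ref{CorEnds}.
\end{proof}

\section{Preliminaries}\label{SecPrelim}

\subsection{Background}\label{SecBackground}

Let $\wh\X_r$ be unprojectivized outer space. We regard its points either as marked graphs or as their universal covers, and $\Len(T)$ is the total length of $T/F_r$. The letter $c$ denotes a nontrivial conjugacy class, or the circuit representing it. Its translation length in $T$ is $\|c\|_T$, and its cyclically reduced length in a fixed basis is $|c|$. We fix metrics on $T_\pm$ and write $\|c\|_\pm$. The action of $\phi$ is given by $\|c\|_{T\cdot\phi}=\|\phi c\|_T$. We use the following standard facts.

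\paragraph{Outer space \cite{CV,CM,Paulin}.} The space $\wh\X_r$ is a locally finite union of closed cones $\sigma(\Gamma)$ meeting along faces. The points of $\sigma(\Gamma)$ are the assignments of nonnegative lengths to the edges of the marked graph $\Gamma$ that vanish only on a forest. The resulting topology is that of convergence of length functions. A minimal tree with the length function of $T_+$ is equivariantly isometric to $T_+$. If the length functions of $T_j\in\wh\X_r$ converge to that of $T_-$, then there are base points $p_j\in T_j$ and $p\in T_-$ with $d(p_j,\alpha p_j)\to d(p,\alpha p)$ for every $\alpha\in F_r$.

\paragraph{Bounded cancellation \cite[Lemma 3.1]{BFH}.} Let $f$ be an equivariant map, affine on edges, from $S\in\wh\X_r$ to a tree representing a point of $\overline\X_r$. Put $B=\Lip(f)\Len(S)$. Then $f[x,y]$ lies within distance $B$ of $[fx,fy]$. Hence, if $x_0,\dots,x_k$ lie in order along a geodesic,
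\begin{equation}\label{EqBCC}
d(fx_0,fx_k)\ge\sum_{j=1}^k d(fx_{j-1},fx_j)-2kB .
\end{equation}

\paragraph{Train tracks and the lamination \cite{BH,BFH}.} Affine train track representatives of $\phi$ exist. A path or turn is \emph{legal} for such a map if all of its iterates are immersed. The lamination $\Lambda$ is a set of pairs of points of $\partial F_r$, invariant under $F_r$ and $\phi$. Each leaf $\ell$ is realized as a line $\ell_T$ in each $T\in\wh\X_r$. If $g$ is an affine train track representative of a positive power of $\phi$, then leaves are legal, and $g^n(e)$ is a leaf segment for every edge $e$. In every marked graph, each leaf crosses each edge, and each leaf segment occurs, up to orientation, in all sufficiently long leaf segments.

\paragraph{Source--sink dynamics \cite{BFH,LL}.} As $n\to\pm\infty$, the maps $\phi^n$ converge to $T_\pm$ uniformly on compact subsets of $\X_r$. We have $\|\phi c\|_+=\lambda\|c\|_+$ and $\|\phi^{-1}c\|_-=\lambda'\|c\|_-$, where $\lambda'>1$ is the expansion factor of $\phi^{-1}$.

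\paragraph{Hyperbolicity \cite{BFH}, \cite[Theorem 1.1]{Brinkmann}.} Being nongeometric, $\phi$ has no periodic conjugacy class \cite[Theorem 4.1]{BH}. It is therefore hyperbolic: for each $K$ there is $N\ge1$ with
\begin{equation}\label{EqHyp}
\max\{|\phi^Nc|,|\phi^{-N}c|\}\ge K|c|\qquad\text{for all }c .
\end{equation}
(The usual statement concerns elements and a single $K>1$. Applying it to high powers of an element and iterating gives \eqref{EqHyp}.)

\subsection{Limits of pseudometrics}

Suppose that an immersed path in a marked graph passes twice in the same direction through the midpoint of an edge $e$. The part between the two passages \emph{closes up} to a circuit, all of whose turns are taken by the path. Applying this to a leaf gives, for each edge $e$, a circuit $c_e$ crossing $e$. A $\Lambda$ isometry is locally isometric on the axes of $c_e$, and so it maps them isometrically onto axes.

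For $S\in\wh\X_r$, let $\D(S)$ be the set of invariant $0$-hyperbolic pseudometrics $d\le d_S$ on the tree $S$ which agree with $d_S$ along each leaf. Under pointwise convergence $\D(S)$ is compact and metrizable, by the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{LemLimit}
For $d\in\D(S)$, the metric quotient $S/d$ is a minimal $\R$-tree. Its length function is nonzero and depends continuously on $d$.
\end{lemma}

\begin{proof}
A connected $0$-hyperbolic metric space is an $\R$-tree. The quotient map is a $\Lambda$ isometry, so $S/d$ is covered by axes of the classes $c_e$. It is therefore nontrivial and minimal. For any point $x$, the translation length of $\alpha$ is
\begin{equation}\label{EqLength}
\max\{0,\ d(x,\alpha^2x)-d(x,\alpha x)\},
\end{equation}
which is continuous in $d$.
\end{proof}

We recover the usual construction of $T_+$ \cite{GJLL}.

\begin{corollary}\label{CorTT}
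Let $g\from G\to G$ be an affine train track representative of $\phi^i$, $i\ge1$. After rescaling $G$, there is an equivariant map $\wt G\to T_+$ which is isometric on legal paths. In particular $G\in\A$.
\end{corollary}

\begin{proof}
The pseudometrics $\lambda^{-in}d(\tilde g^nx,\tilde g^ny)$ decrease to some $d_\infty\in\D(\wt G)$, and they are constant along legal paths. Their quotients represent the points $G\cdot\phi^{in}$, which tend to $T_+$. By Lemma~\ref{LemLimit}, $\wt G/d_\infty$ is homothetic to $T_+$.
\end{proof}

\subsection{Relating $\Lambda$ to $T_-$}

\begin{lemma}\label{LemDual}
Given a marked graph $\Gamma$ and $R>0$, there is $\eta>0$ such that $\|c\|_-\ge\eta|c|$ whenever the axes of $c$ in $\wt\Gamma$ contain no leaf segment of length $R$.
\end{lemma}

\begin{proof}
Choose affine train track representatives $g\from G\to G$ of $\phi$ and $g'\from G'\to G'$ of $\phi^{-1}$, scaled as in Corollary~\ref{CorTT}. Let $B=\Len(G)$ and $B'=\Len(G')$. A quasi-isometry of trees preserves long overlaps of lines, so after changing $R$ we may take $\Gamma=G$. Let $i(c)$ and $i'(c)$ count the illegal turns of $c$ in $G$ and $G'$. Since legal paths have legal images,
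$$i(\phi c)\le i(c),\qquad i'(\phi^{-1}c)\le i'(c).$$

Let $c$ be as in the statement and put $c_n=\phi^{-n}c$. Choose $n_0$ so that $g^{n_0}(e)$ is longer than $R$ for every edge $e$. Suppose that an axis of $c_{n_0}$ contains a legal segment of length $4B$. The cancellation constant of $\tilde g^{n_0}$ is at most $\lambda^{n_0}B$, so the middle half of this segment maps into an axis of $c$. That half contains an edge, whose image is a leaf segment longer than $R$. This is excluded, and so for all $n\ge n_0$,
$$\|c_{n_0}\|_G\le4B\,i(c_{n_0})\le4B\,i(c_n).$$
Hence $|c_{n_0}|\le K_0|c_n|$, with $K_0$ independent of $c$ and $n$.

Take $K>K_0$ and $N$ as in \eqref{EqHyp}, and put $x=c_{n_0+N}$ and $y=c_{n_0+2N}$. Since $|\phi^Nx|\le K_0|x|$, we must have $|y|\ge K|x|$. On the other hand $i'(y)\le i'(x)$, which is at most a fixed multiple of $|x|$. So if $K$ is large enough, independently of $c$, then $4B'i'(y)\le\|y\|_{G'}$. Applying \eqref{EqBCC} to the map $\wt G'\to T_-$ along an axis of $y$ gives
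$$\|y\|_-\ge\|y\|_{G'}-2B'i'(y)\ge\tfrac12\|y\|_{G'} .$$
Finally, $c$ is the image of $y$ under a fixed power of $\phi$, which changes both sides by bounded factors.
\end{proof}

\begin{corollary}\label{CorFactor}
Let $e$ be an edge of a marked graph. Then $\|c\|_-$ and $\|c\|_+$ are bounded away from zero on the circuits $c$ that miss $e$. In particular both are positive on embedded circles.
\end{corollary}

\begin{proof}
All long leaf segments cross $e$. Apply Lemma~\ref{LemDual} to $\phi$ and to $\phi^{-1}$.
\end{proof}

\begin{lemma}[{\cite[Proposition 4.1]{KL}}]\label{LemUniform}
Suppose that the length functions of $T_j\in\wh\X_r$ converge to that of $T_-$, and let $\eta>0$. For all large $j$ we have $\|c\|_-\le\|c\|_{T_j}+\eta|c|$ for every $c$.
\end{lemma}

\begin{proof}
Choose base points $p_j,p$ as in Section~\ref{SecBackground}. The orbit maps from the Cayley tree to the $T_j$ are uniformly Lipschitz, so they have a common cancellation constant $B$. Fix an integer $k>(2B+1)/\eta$. For large $j$, all words $w$ of length $k$ satisfy $d(p,wp)\le d(p_j,wp_j)+1$. Represent $c$ by a cyclically reduced word $\alpha$, and cut $\alpha^{mk}$ into $m|c|$ words of length $k$. The triangle inequality and \eqref{EqBCC} give
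$$d(p,\alpha^{mk}p)\le d(p_j,\alpha^{mk}p_j)+(2B+1)m|c| .$$
Divide by $mk$ and let $m\to\infty$.
\end{proof}

\section{Weak train tracks}\label{SecWTT}

\subsection{The partial order}\label{SecOrder}

Let $\W$ be the set of trees $T\in\wh\X_r$ \emph{equipped with} a $\Lambda$ isometry $f_T\from T\to T_+$, up to equivariant isometry over $T_+$. Let $\wh\A\subset\wh\X_r$ be the set of underlying trees. The equation $\|c_e\|_T=\|c_e\|_+$ determines the scale of $T$, so the projection $\wh\A\to\A$ is a bijection. This defines $\Len$ on $\A$.

For a leaf $\ell$, the line $\ell_+=f_T(\ell_T)$ does not depend on $T\in\W$, and neither does the orientation it inherits from an orientation of $\ell$. Indeed, if $k\from T\to T'$ is an equivariant Lipschitz map, then $f_{T'}k$ is at bounded distance from $f_T$, and two lines of an $\R$-tree at finite Hausdorff distance coincide. Put
$$\LL=\{(\ell,z)\mid \ell\in\Lambda,\ z\in\ell_+\},$$
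and let $p_T(\ell,z)$ be the point of $\ell_T$ lying over $z$. The map $p_T\from\LL\to T$ is onto, so $T\in\W$ is determined by the pseudometric $p_T^*d_T$ on $\LL$. We give $\W$ the topology of pointwise convergence of these pseudometrics. By \eqref{EqLength}, the map $\W\to\wh\A$ is continuous.

Write $S\le T$ if $p_T=h\,p_S$ for some map $h\from S\to T$. Such an $h$ is unique, is a $\Lambda$ isometry, and satisfies $f_Th=f_S$. Equivalently, $S\le T$ means $p_T^*d_T\le p_S^*d_S$. Thus $\le$ is a closed partial order.

\paragraph{Small folds.} If $S<T$ then $h$ is not injective, so it identifies initial segments of two edges at some vertex. Folding these segments equivariantly along a small length $\delta$ gives $S'\in\W$ with $S<S'<T$ and $\Len(S')=\Len(S)-\delta$. In particular $\Len$ is strictly decreasing on $\W$. The same construction applies with $f_S$ in place of $h$, because $T_+\notin\wh\X_r$ and so $f_S$ is not injective. Hence $\W$ has no maximal element.

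\paragraph{The action of $\phi$.} Fix an automorphism $\Phi$ representing $\phi$. Since $\|\phi c\|_+=\lambda\|c\|_+$, there is a homothety $H$ of $T_+$ of ratio $\lambda$ with $H(\alpha z)=\Phi(\alpha)H(z)$. For $T\in\W$, let $T\phi\in\W$ be the tree $T$ with its action precomposed by $\Phi$ and its metric divided by $\lambda$, equipped with the map $H^{-1}f_T$. Then $\Len(T\phi)=\Len(T)/\lambda$.

\subsection{Cycles of leaves}

\begin{lemma}\label{LemCycle}
Let $T\in\W$ and $z\in T_+$. Let $z_1,\dots,z_k$, with $k\ge2$, lie in distinct components of $T_+-z$, each at distance greater than $\Len(T)$ from $z$. Suppose that $\ell^1,\dots,\ell^k$ are leaves with $z_j,z_{j+1}\in\ell^j_+$, indices being taken mod $k$. Then the points $x_j=p_T(\ell^j,z)$ are all equal.
\end{lemma}

\begin{proof}
Let $D_j$ be the component containing $z_j$. Define a path $\pi_j$ from $x_{j-1}$ to $x_j$ as follows. Run along $\ell^{j-1}_T$ to the point over $z_j$, take the geodesic to the point of $\ell^j_T$ over $z_j$, and run along $\ell^j_T$ to $x_j$. By bounded cancellation the middle piece maps within $\Len(T)$ of $z_j$, so $f_T(\pi_j)\subset D_j\cup\{z\}$.

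Since $T$ is a tree, $[x_{j-1},x_j]$ lies both in $\pi_j$ and in the union of the other $k-1$ paths. Its image is therefore $\{z\}$. But $f_T$ collapses no arc, so $x_{j-1}=x_j$.
\end{proof}

\subsection{Splitting and folding}

Let $S\in\W$ and let $v$ be a vertex. A \emph{gate} at $v$ is a maximal set of directions at $v$ having the same image under $f_S$. The \emph{Whitehead graph} $W(v)$ has the gates as its vertices, two of them being joined by an edge when some leaf passes through $v$ from one to the other.

This graph is connected. Otherwise we could divide the directions at $v$ into two sets joined by no leaf, and pull the sets apart equivariantly along a new edge. The result would be a marked graph with an edge that no leaf crosses.

Call $S$ \emph{fully split} if no $W(v)$ has a cut vertex. Let $\epsilon(S)>0$ be the largest number $\epsilon$ such that all edges have length at least $\epsilon$, and any two edges in the same gate have initial segments of length $\epsilon$ with the same image.

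\begin{proposition}\label{PropFactor}
If $S$ is fully split, then $S\le T$ for every $T\in\W$ with $\Len(T)<\epsilon(S)$.
\end{proposition}

\begin{proof}
Let $\ell,\ell'$ be leaves through a vertex $v$ of $S$, and put $z=f_S(v)$. Each gate at $v$ determines a point of $T_+$ at distance $\epsilon(S)$ from $z$, which lies on all leaves using that gate. Either $\ell$ and $\ell'$ determine the same edge of $W(v)$, or their edges lie on a common embedded cycle, because $W(v)$ is connected and has no cut vertex. In both cases Lemma~\ref{LemCycle} gives $p_T(\ell,z)=p_T(\ell',z)$.

If $\ell$ and $\ell'$ share an edge $e$ of $S$, then $p_T(\ell,\cdot)$ and $p_T(\ell',\cdot)$ are isometric embeddings of $f_S(e)$ which agree at its endpoints. So they agree on all of $f_S(e)$. Thus $p_T$ factors through $p_S$.
\end{proof}

\begin{lemma}\label{LemSplit}
The trees underlying fully split elements of $\W$ are dense in $\wh\A$.
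\end{lemma}

\begin{proof}
Let $T\in\W$ and $0<\delta<\epsilon(T)/2$. The \emph{blocks} of $W(v)$ are its maximal connected subgraphs without a cut vertex. Each edge lies in exactly one block. Let $Y_v$ be the graph with a vertex $v_a$ for each gate $a$, a vertex $v_B$ for each block $B$, and an edge $[v_B,v_a]$ of length $\delta$ whenever $a\in B$. Since $W(v)$ is connected, $Y_v$ is a tree.

At each vertex $v$ of $T$, remove the open $\delta$-ball and insert $Y_v$, attaching the truncated edges of the gate $a$ at $v_a$. Map $[v_B,v_a]$ to the common image of the removed segments of the gate $a$, with $v_B$ going to $f_T(v)$. This gives a tree $T^\delta\in\wh\X_r$ with an equivariant map to $T_+$.

A leaf which crossed $v$ from $a$ to $a'$ now passes through $v_a,v_B,v_{a'}$, where $B$ is the block containing the edge $aa'$. It maps to $T_+$ as before, so $T^\delta\in\W$. The Whitehead graph at $v_B$ is $B$, and $v_a$ has only two gates. Hence $T^\delta$ is fully split. As $\delta\to0$ the trees $Y_v$ shrink to points, so $T^\delta\to T$.
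\end{proof}

\begin{corollary}\label{CorLower}
For each $b>0$ there is $S\in\W$ such that $S<T$ for all $T\in\W$ with $\Len(T)\le b$.
\end{corollary}

\begin{proof}
A fully split $S_0$ exists by Corollary~\ref{CorTT} and Lemma~\ref{LemSplit}. Take $S=S_0\phi^{-n}$ with $n$ large. Then $\Len(S)\ge\epsilon(S)=\lambda^n\epsilon(S_0)>b$, and Proposition~\ref{PropFactor} applies.
\end{proof}

\subsection{Comparing train tracks to weak train tracks}

\begin{proposition}\label{PropDense}
Train tracks are dense in $\A$.
\end{proposition}

\begin{proof}
By Lemma~\ref{LemSplit} it suffices to approximate a fully split $S$. Proposition~\ref{PropFactor} already gives maps $S\to S\phi^n$ for large $n$. We perturb $S$ so that one of them sends vertices to vertices.

Put $\epsilon=\epsilon(S)$ and let $0<\delta<\epsilon/4$. If the vertex $v$ has two gates, then the $\epsilon$-ball about $v$ maps onto a segment centered at $f_S(v)$. Let $J_v$ be the concentric segment of radius $\delta$. For the other vertices let $J_v=\{f_S(v)\}$. The equivariant families $z=(z_v)$ with $z_v\in J_v$ form a finite dimensional cube $J$.

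For $z\in J$, map each edge $[v,w]$ of $S$ to $[z_v,z_w]$ and give it the length of its image. The vertices on each leaf $\ell$ stay in order along $\ell_+$, so this defines $S_z\in\W$. It has the same gates and Whitehead graphs as $S$, its edge lengths have changed by at most $2\delta$, and
$$\epsilon(S_z)\ge\epsilon/2,\qquad\Len(S_z)\le2\Len(S).$$
Choose $n$ with $2\lambda^{-n}\Len(S)<\delta$, so that also $\lambda^{-n}<1/2$. By Proposition~\ref{PropFactor}, $S_z\le S_z\phi^n$ for all $z\in J$. Let $h_z$ be the corresponding map.

From each orbit of vertices with two gates choose a representative $v$, and choose a leaf $\ell$ through it. The edges of $S\phi^n$ are shorter than $\delta/2$. So the realization of $\ell$ in $S\phi^n$ contains a vertex $w(v)$ whose image $H^{-n}f_S(w(v))$ is within $\delta/2$ of $f_S(v)$. For every $z\in J$, the point $H^{-n}z_{w(v)}$ then lies on $\ell_+$ within $\delta$ of $f_S(v)$, and hence in $J_v$. These points define a contraction of $J$ into itself.

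At its fixed point $z$ we have $z_v=H^{-n}z_{w(v)}$, which says that $h_z(v)=w(v)$. A vertex with three or more gates also goes to a vertex, since $h_z$ cannot identify directions in different gates. As a self map of $S_z$, the map $h_z$ satisfies $h_z(\alpha x)=\Phi^n(\alpha)h_z(x)$ and carries leaves to leaves by homotheties of ratio $\lambda^n$. It therefore descends to an affine train track representative of $\phi^n$ on $S_z/F_r$. Now let $\delta\to0$.
\end{proof}

\section{Topology of the axis bundle}\label{SecTop}

\subsection{Cells}

\begin{proposition}\label{PropCells}\quad
\begin{enumerate}
\item $\wh\A$ meets each closed cone of $\wh\X_r$ in a compact convex polytope, possibly empty.
\item $\A$ is closed in $\X_r$, and $\wh\A\to\A$ is a homeomorphism.
\item $\wh\A$ has a locally finite, $\phi$-invariant triangulation, and $\W\to\wh\A$ has a continuous section.
\end{enumerate}
\end{proposition}

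\begin{proof}
(1) Fix a marked graph $\Gamma$. For a vertex $v$ of $\wt\Gamma$, let $I_v$ be the intersection of the lines $\ell_+$ over all leaves $\ell$ through $v$. This is a closed interval, possibly empty. Let $P(\Gamma)$ be the set of equivariant families $z=(z_v)$, with $z_v\in I_v$, such that
\begin{quote}
$z_v\le z_w$ in $\ell_+$ whenever the oriented leaf $\ell$ crosses an edge from $v$ to $w$.
\end{quote}
For a given edge, all these lines $\ell_+$ contain the convex hull of $I_v\cup I_w$, which is an interval and has only two orientations. So $P(\Gamma)$ is cut out of a finite product of closed intervals by finitely many weak affine inequalities. On $P(\Gamma)$, the length $d(z_v,z_w)$ assigned to an edge $[v,w]$ is an affine function of $z$.

Suppose that $T\in\W$ lies over $\sigma(\Gamma)$, with collapse map $q\from\wt\Gamma\to T$. Then $z_v=f_T(qv)$ defines a point of $P(\Gamma)$. Conversely, given $z\in P(\Gamma)$, map each edge $[v,w]$ to $[z_v,z_w]$. Every circuit $c$ is assigned length at least $\|c\|_+$, so by Corollary~\ref{CorFactor} the edges of length zero form a forest in $\Gamma$. Collapsing them gives $T\in\sigma(\Gamma)$ with a map to $T_+$ which is monotone and length preserving along leaves. Thus $T\in\W$.

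It follows that $\wh\A\cap\sigma(\Gamma)$ is an affine image of $P(\Gamma)$, and so is a closed convex polyhedron in the space of edge lengths. It is bounded: if an edge $e$ of $\Gamma$ is not collapsed in $T$, then $c_e$ is still a closed up leaf segment in $T$, and the length of $e$ is at most $\|c_e\|_T=\|c_e\|_+$.

(2) By (1), the image in $\X_r$ of a closed subset of $\wh\A$ meets each closed cell in a compact set. By local finiteness this image is closed.

(3) The polytopes of (1) and their faces form a locally finite complex, which $\phi$ permutes by linear maps. Take its barycentric subdivision, and choose a $\Lambda$ isometry at each vertex. On a simplex contained in $\sigma(\Gamma)$, extend these choices to an affine map into $P(\Gamma)$. The extensions agree on overlaps, because for a face $\sigma(\Gamma')$ of $\sigma(\Gamma)$ the inclusion $P(\Gamma')\subset P(\Gamma)$ is affine.

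It remains to see that $P(\Gamma)\to\W$ is continuous. Given $(\ell,y)\in\LL$, fix a vertex $v$ of $\wt\Gamma$ on $\ell$. Then $p_T(\ell,y)$ is the point of $\ell_T$ at signed distance $y-z_v$ from $qv$. The distance between two such points varies continuously with these signed distances and with the edge lengths.
\end{proof}

\subsection{Properness of the length map}

\begin{proposition}\label{PropProper}
The map $\Len\from\W\to(0,\infty)$ is proper. Hence so is $\Len\from\A\to(0,\infty)$.
\end{proposition}

\begin{proof}
Fix $0<a<b$ and take $S$ as in Corollary~\ref{CorLower}. Choose $S'\in\W$ with $\Len(S')<a/(9r)$. The map $k\from S\to S'$ is a quasi-isometry, so its fibers have diameter at most some $D$. We first bound translation lengths from below, uniformly over all $T\in\W$ with $a\le\Len(T)\le b$.

Given such a $T$, let $h\from S\to T$ be the associated map. Choose an edge $e$ of $T$ longer than $a/(3r)$, and a point $m$ in its middle third which is not the image of a vertex of $S$. Let $x,y\in h^{-1}(m)$. Leaves through $x$ and $y$ both cross $e$ in $T$, so in $T_+$ they share a segment of radius $a/(9r)$ centered at $f_T(m)$. Lemma~\ref{LemCycle}, applied to these two leaves in $S'$, gives $k(x)=k(y)$. Thus $h^{-1}(m)$ has diameter at most $D$. Up to translation, there are therefore only finitely many possibilities for the set $E$ of edges of $S$ that meet $h^{-1}(m)$.

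A line of $T$ passes through $m$ if and only if the corresponding line of $S$ contains an odd number of edges of $E$. So the orbit of $E$ determines the set of conjugacy classes whose circuits in $T/F_r$ miss $e$, and only finitely many such sets occur. By Corollary~\ref{CorFactor} there is $\eta\in(0,a/(3r))$ with $\|c\|_+\ge\eta$ on all of them. For these classes $\|c\|_T\ge\|c\|_+\ge\eta$. Every other circuit crosses $e$, so $\|c\|_T\ge\eta$ for all $c$.

Now consider the $d\in\D(S)$ which satisfy $d\ge f_S^*d_{T_+}$ and whose translation lengths are all at least $\eta$. They form a compact set, by Lemma~\ref{LemLimit}. For each of them the action on $S/d$ is minimal, free and discrete, hence simplicial, and $f_S$ induces a $\Lambda$ isometry $S/d\to T_+$. So we have a compact subset of $\W$, and it contains the closed set $\Len^{-1}[a,b]$.
\end{proof}

\begin{corollary}\label{CorEnds}
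A point of $\A$ tends to $T_+$ as its length tends to $0$, and to $T_-$ as its length tends to $\infty$.
\end{corollary}

\begin{proof}
The set $\Len^{-1}[\lambda^{-n},\lambda^{1-n}]\subset\A$ is the image under $\phi^n$ of the compact set $\Len^{-1}[1,\lambda]$. Apply source--sink dynamics.
\end{proof}

\subsection{Skora's deformation}

\begin{lemma}\label{LemSkora}
For $S\in\W$ there is a continuous map $(T,t)\mapsto T_t$ from $\{T\ge S\}\times[0,\infty]$ to $\W$, with $T_0=S$ and $T_\infty=T$.
\end{lemma}

\begin{proof}
Let $h\from S\to T$ be the associated map. For $x,y\in S$ put
$$\rho(x,y)=\max_{u\in[x,y]}d(hx,hu),$$
and write $x\sim y$ if $hx=hy$ and $\rho(x,y)\le t$. This is an invariant equivalence relation. Let $T_t=S/{\sim}$. Clearly $T_0=S$ and $T_\infty=T$.

\emph{Step 1: $T_t$ is a graph.} Subdivide $T$ at the images of the vertices of $S$, and at the points at distance exactly $t$ from those images. Subdivide $S$ at the preimages of all vertices, so that $h$ maps edges onto edges. If $x\ne y$ and $hx=hy$, then the maximum defining $\rho(x,y)$ is attained where $h$ folds $[x,y]$, hence at an original vertex of $S$. So $\rho(x,y)\ne t$ when $x$ is interior to an edge. By continuity of $\rho$, two edges of $S$ are either identified entirely or have no interior points identified.

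\emph{Step 2: $T_t\in\W$.} To see that $T_t$ is a tree, it suffices to show that $[x,y]$ projects to a null-homotopic loop whenever $x\sim y$ are distinct vertices. We induct on the number of edges. If an interior vertex $u$ of $[x,y]$ has $hu=hx$, then $x\sim u\sim y$ and induction applies. Otherwise the two extreme edges $[x,x']$ and $[y,y']$ have the same image, and $h[x',y']$ lies beyond that image as seen from $hx$. So $\rho$ decreases as we move inward along the two edges. They are therefore identified, and induction applies to $[x',y']$.

The tree $T_t$ is covered by the images of the leaves, and $h$ factors as $S\to T_t\to T$. Hence $T_t\in\W$.

\emph{Step 3: continuity.} Fix $x,y\in S$. For $u\in[x,y]$ let $n(u)$ be the number of points of $[x,y]$ equivalent to $u$. A generic point of a tree separates the ends of a path exactly when the path crosses it an odd number of times. So the distance in $T_t$ between the images of $x$ and $y$ is
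$$\int_{\{u\in[x,y]\,\mid\, n(u)\text{ odd}\}}\frac{du}{n(u)} .$$
Let $(T^j,t_j)\to(T,t)$, with associated data $h_j,\rho_j,n_j$. By dominated convergence it suffices to show that $n_j(u)=n(u)$ for large $j$, whenever $u$ is interior to an edge $e$ of the subdivision in Step~1.

Only the finitely many $u'\in[x,y]$ with $u'\ne u$ and $f_S(u')=f_S(u)$ need be considered. If $hu'\ne hu$, then $h_ju'\ne h_ju$ for large $j$. If $hu'=hu$, then $u'$ lies in an edge $e'$ with $he'=he$. Corresponding endpoints of the segments $h_je$ and $h_je'$ become arbitrarily close, so $h_ju\in h_je'$ for large $j$. Since $f_{T^j}$ is injective on $h_je'$, this forces $h_ju=h_ju'$. Moreover $\rho_j(u,u')\to\rho(u,u')\ne t$. In either case, for large $j$ the points $u,u'$ are equivalent for $(T^j,t_j)$ if and only if they are equivalent for $(T,t)$.
\end{proof}

\begin{theorem}\label{ThmLen}
The map $\Len\from\A\to(0,\infty)$ is a proper homotopy equivalence.
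\end{theorem}

\begin{proof}
Identify $\A$ with $\wh\A$. The section in Proposition~\ref{PropCells} lifts any compact $K\subset\A$ to $\W$, and by Corollary~\ref{CorLower} the lift lies in $\{T\ge S\}$ for some $S$. Lemma~\ref{LemSkora} then shows that $K\hookrightarrow\A$ is null-homotopic. Being triangulated, $\A$ is contractible.

Let $\Z$ act on $\A$ by $\phi$, and on $(0,\infty)$ by division by $\lambda$. Both actions are free and simplicial, and both are cocompact by Proposition~\ref{PropProper}. As $\Len$ is an equivariant map between contractible spaces, Whitehead's theorem makes it an equivariant homotopy equivalence. An equivariant map between spaces with proper cocompact $\Z$-actions is proper. This applies to the homotopy inverse and to both homotopies.
\end{proof}

\section{Fold lines}\label{SecFold}

\subsection{Constructing fold lines}

\begin{proposition}\label{PropChain}
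Every weak train track lies on a fold line for $\phi$.
\end{proposition}

\begin{proof}
Given $T\in\W$, let $\C$ be a maximal chain in $\W$ containing $T$. It is closed, since it consists of the elements comparable with every member of $\C$. So $\Len$ is continuous, injective and proper on $\C$, and maps it homeomorphically onto a closed subset of $(0,\infty)$.

Suppose that $(a,b)$ is a component of the complement. If $b<\infty$, take the member of $\C$ of length $b$. Make a small fold in it, towards the member of length $a$, or towards $T_+$ if $a=0$. If $b=\infty$, take instead an element strictly below the member of length $a$, using Corollary~\ref{CorLower}. In each case the new element enlarges $\C$, a contradiction. So $\Len(\C)=(0,\infty)$.

Let $G_t$ be the quotient graph of the member of $\C$ of length $e^{-t}$. The order provides maps $h_{ts}$ which are locally isometric on edges, and they compose correctly because they are unique. By Proposition~\ref{PropCells}(2), the path $t\mapsto G_t$ is injective and proper in $\X_r$. By Corollary~\ref{CorEnds} it runs from $T_-$ to $T_+$.
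\end{proof}

\subsection{Characterizing fold lines}

\begin{proposition}\label{PropFoldLine}
If $\gamma$ is a fold line for $\phi$, then $\gamma(\R)\subset\A$, and $\Len\circ\gamma\from\R\to(0,\infty)$ is a decreasing homeomorphism.
\end{proposition}

\begin{proof}
Let $G_t$ and $h_{ts}$ be as in the definition, and write $\|c\|_t$ for length in $G_t$. This is nonincreasing in $t$. Choose $\mu_s>0$ so that $\mu_s\|c\|_s\to\|c\|_-$ for every $c$ as $s\to-\infty$.

\emph{Step 1: $\mu_s\to0$ and $\Len(G_s)\to\infty$ as $s\to-\infty$.} Let $\delta$ be the length of a shortest circuit in $G_0$. Then $\delta\limsup\mu_s\le\|c\|_-$ for every $c$. Since $\|\phi^nc\|_-\to0$, we get $\mu_s\to0$.

Suppose that $\Len(G_s)$ stays bounded along a sequence $s\to-\infty$, and choose an embedded circle in each of these graphs. The circles have bounded length in $G_0$, so a single class $c$ occurs infinitely often. Then $\|c\|_-=\lim\mu_s\|c\|_s=0$, contradicting Corollary~\ref{CorFactor}.

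\emph{Step 2: each $G_s$ contains a circuit $c_s$ which is immersed by every $h_{us}$.} By Step~1, the graphs $G_{s'}$ with $s'<s$ have arbitrarily long edges $e$. The path $h_{ss'}(e)$ is immersed, and it remains so under every $h_{us}$, because $h_{us}h_{ss'}=h_{us'}$. If it is long enough, part of it closes up to the required circuit.

\emph{Step 3: each $h_{ut}$ lifts to a $\Lambda$ isometry.} Choose $R$ so that every leaf segment of length $R$ in $G_t$ takes all the turns taken by $\Lambda$. For $s\le t$, the class $c_s$ is represented in $G_t$ by the circuit $h_{ts}(c_s)$, and $\|c_s\|_s=\|c_s\|_t$. Let $s\to-\infty$ through the integers. Lemma~\ref{LemUniform} gives
$$\frac{\|c_s\|_-}{|c_s|}\le\mu_s\frac{\|c_s\|_t}{|c_s|}+o(1)\longrightarrow0 .$$
By Lemma~\ref{LemDual}, the circuit $h_{ts}(c_s)$ eventually runs over a leaf segment of length $R$. Since $h_{ut}$ immerses this circuit, it folds no turn taken by $\Lambda$.

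\emph{Step 4: passing to the limit.} Fix $t$. The metrics of the trees $\wt G_u$, $u\ge t$, pull back to a decreasing family in $\D(\wt G_t)$. Let $d$ be its limit. By Lemma~\ref{LemLimit}, $\wt G_t/d$ is a minimal tree with the nonzero length function $\lim_u\|\cdot\|_u$. This function does not depend on $t$, and it is a multiple of $\|\cdot\|_+$ because $\gamma(u)\to T_+$. After rescaling all the graphs by one constant, $\wt G_t/d$ is therefore $T_+$ for every $t$. The quotient map is a $\Lambda$ isometry, so $G_t\in\wh\A$.

For $t<u$ the map $h_{ut}$ is not an isometry, since $\gamma$ is injective. So it folds a turn, and $\Len(G_u)<\Len(G_t)$. Thus $\Len\circ\gamma$ is continuous and strictly decreasing. It is proper by Proposition~\ref{PropProper} and properness of $\gamma$, and so it is a homeomorphism onto $(0,\infty)$.
\end{proof}

\end{document}
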